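\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Pw}{\mathsf P}
\newcommand{\Ew}{\mathsf E}
\newcommand{\Tor}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\bN}{\bar N}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}

\title{Convergence to scaling profiles in the lattice point-island model of submonolayer deposition and the loss of spatial correlations}
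\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the scaling profile of the mean-field equations for submonolayer deposition is the limit of the particle system that these equations are meant to describe. Monomers are deposited at rate $F$ on a lattice of dimension $d\ge2$ and hop at rate $D$. They nucleate an immobile point island when $n$ of them meet, and are absorbed by the islands they hit. As $D/F\to\infty$ we obtain the island density, with its exact constant and its logarithmic correction in the plane, and we show, with a rate, that the island size distribution converges to the singular mean-field profile. The islands and their sizes converge to a Poisson process with independent marks. Thus the correlations between size and separation seen in two-dimensional simulations do not survive in the limit. The proof compares two opposite inequalities between the island density and the mean lifetime of a monomer. One comes from the dynamics of nucleation, the other holds for every arrangement of the islands, and together they force both the monomer density and the capture rates to be asymptotically uniform.
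\end{abstract}

\section{Introduction}\label{sec:intro}

In the first stage of the growth of a thin film, atoms land on a flat substrate, wander over it, and gather in small islands which then grow by capturing further atoms. The theory of this submonolayer regime asks how many islands are formed, how large they are, and how they are arranged \cite{etb,vsh}. Its basic microscopic model is the point-island model \cite{be92,hgoe}, an idealization for low coverage in which an island occupies one lattice site whatever its size.

Most mathematical work has dealt with the mean-field approximation of this model. Let $c_j(t)$ be the concentration of clusters of $j$ atoms. If monomers arrive at rate $\alpha$, and the smallest stable cluster is produced by a collision of $n\ge2$ monomers, the approximation reads
\begin{equation}\label{system}
\left\{\begin{array}{lcl}
\dot c_1&=&\alpha-n\kappa c_1^n-\gamma c_1\sum_{j\ge n}c_j,\\[2pt]
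\dot c_n&=&\kappa c_1^n-\gamma c_1c_n,\\[2pt]
\dot c_j&=&\gamma c_1(c_{j-1}-c_j),\qquad j>n,
\end{array}\right.
\end{equation}
with a capture coefficient $\gamma$ and a nucleation coefficient $\kappa$. Its scaling behaviour was found by da Costa, van Roessel and Wattis for $n=2$, and by Costin, Grinfeld, O'Neill and Park in general.

\begin{theorem}[\cite{crw,costin}]\label{thm:mf}
Let $(c_j)$ be a non-negative solution of \eqref{system} with $\gamma=\kappa=1$ and no islands at time $0$, and put $\tau=\int_0^tc_1(s)\,ds$. If $j,t\to\infty$ with $\eta=j/\tau\ne1$ fixed, then
\[
\Bigl(\frac{n\tau}{\alpha}\Bigr)^{(n-1)/n}c_j(t)\longrightarrow
\Phi_1(\eta):=\begin{cases}(1-\eta)^{-(n-1)/n},&0<\eta<1,\\ 0,&\eta>1.\end{cases}
\]
\end{theorem}

So the sizes of the islands, divided by $\tau$, have the limiting probability density $\Phi_1/n$. Da Costa, Pinto and Sasportes determined the rate of this convergence \cite{cps16} and the behaviour near $\eta=1$ \cite{cps18}.

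System \eqref{system} ignores the positions of the islands, so one must ask whether $\Phi_1$ describes the particle system at all. In two dimensions the prevailing answer has been negative. Simulated size distributions show no singularity, and Bartelt and Evans \cite{be96} traced the discrepancy to a correlation between the size of an island and its distance from its neighbours. Much work has since gone into scaling forms beyond mean field \cite{apf,etb,hgoe}, their behaviour at very low deposition rates \cite{rlv}, and the law of the Voronoi cells of the islands, for which a formula depending on $n$ was proposed in \cite{pe}. Mean-field behaviour of the size distribution has been reported in simulations above dimension two \cite{ssa}. For the island density, the power law of \cite{vsh} and its logarithmic correction in the plane \cite{tang,bc} rest on formal closure arguments.

The closest rigorous work we know of is that of Georgiou and Wade \cite{gw}. They treat binary nucleation of Brownian particles on an interval, in a regime with few active particles, and find an interval-splitting process in the limit. They list higher dimensions, larger $n$, and regimes with many active particles as open directions. Coagulation equations have been derived from diffusing particles by Hammond and Rezakhanlou \cite{hr}, on the kinetic time scale, and absorption by many small traps has been homogenized under hypotheses on the positions of the traps \cite{pv}. In our problem the process runs for a diverging number of monomer lifetimes, and the positions of the traps are created by the dynamics.

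This paper shows that the mean-field picture is asymptotically exact in every dimension $d\ge2$, including the plane. The model is the following. The surface is the torus $\Tor=(\Z/L\Z)^d$, initially empty. Monomers are deposited at each site at rate $\alpha$ and perform independent simple random walks with total jump rate $1$. When $n$ monomers occupy one site they become an immobile island of size $n$. A monomer that lands or jumps on an island is absorbed and raises its size by one. In physical units $\alpha=F/D$, where $F$ is the flux per site and $D$ the total hopping rate, and $\alpha t$ is the coverage.

Let $A_t$ be the set of island sites, and $S_t(x)$ the size of the island at $x$ (zero if there is none). From now on $c_1(t)$ and $c_j(t)$, $j\ge n$, are the random numbers per site of monomers and of islands of size $j$, and $N(t):=\E|A_t|/|\Tor|$. With $p_s$ the transition kernel of the walk on $\Z^d$, put
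\[
g_1(a):=\int_0^ap_s(0)\,ds,\qquad g_n(a):=\int_0^a\sum_xp_s(x)^n\,ds,
\]
and
\begin{equation}\label{coeff}
T=T(t):=(\alpha^nt)^{-1/(n+1)},\qquad \gamma:=\frac1{g_1(T)},\qquad\kappa:=\frac1{n!\,g_n(T)} .
\end{equation}
The island density and the largest size that \eqref{system} predicts with these coefficients are
\begin{equation}\label{scales}
\bN:=\bigl((n+1)\kappa\gamma^{-n}\alpha^nt\bigr)^{1/(n+1)},\qquad
\tau:=\frac{n+1}{n}\,\frac{\alpha t}{\bN}.
\end{equation}
For a fixed $\delta\in(0,1]$ we consider the times
\begin{equation}\label{H}
\alpha^{-\frac n{n+2}-\delta}\le t\le\alpha^{-n+\delta}.\tag{H}
\end{equation}
Up to $\delta$, this range extends from the time at which islands begin to deplete the monomers to the time at which they fill the lattice. For small $\delta$ and $\alpha$ it contains any given coverage. Our main results are the following two theorems.

\begin{theorem}\label{thm:main}
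Let $d,n\ge2$. There are $C,\varsigma,\alpha_0>0$, depending only on $d,n,\delta$, such that, with
\[
\omega:=\frac{\log\log(1/\alpha)}{\log(1/\alpha)}\quad\text{if }d=2,\qquad\omega:=\alpha^{\varsigma}\quad\text{if }d\ge3,
\]
the following holds for all $\alpha\le\alpha_0$, $L\ge1/\alpha$ and $t$ satisfying \eqref{H}:
\begin{gather}
\Bigl|\frac{N(t)}{\bN}-1\Bigr|+\Bigl|\frac{\gamma\bN}{\alpha}\,\E c_1(t)-1\Bigr|\le C\omega,\label{main1}\\
\E\sup_f\Bigl|\frac1{\bN}\sum_{j\ge n}c_j(t)f\Bigl(\frac j\tau\Bigr)-\frac1n\int_0^1f(\eta)\Phi_1(\eta)\,d\eta\Bigr|\le C\sqrt\omega.\label{main2}
\end{gather}
The supremum is over all $1$-Lipschitz functions $f:[0,\infty)\to\R$ with $|f(0)|\le1$.
\end{theorem}

\begin{theorem}\label{thm:poisson}
Let $d,n\ge2$ and identify $\Tor$ with a box of $\Z^d$ centred at the origin. As $\alpha\to0$, with $L\ge1/\alpha$ and $t$ satisfying \eqref{H}, the marked point process
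\[
\Xi:=\bigl\{\bigl(\bN^{1/d}x,\;S_t(x)/\tau\bigr):x\in A_t\bigr\}
\]
converges in law to a Poisson process of unit intensity on $\R^d$ whose points carry independent marks with density $\Phi_1/n$.
\end{theorem}

The bounds are uniform in $L$, so the infinite volume limit may be taken first. In the classical case $d=n=2$, at fixed coverage $\Theta$, they give
\begin{equation}\label{third}
N(t)\sim\Bigl(\frac{\Theta}{\pi}\,\frac FD\,\log\frac DF\Bigr)^{1/3},
\end{equation}
and the limiting size density $\frac12(1-\eta)^{-1/2}$. The size of an island becomes independent of its surroundings. Hence the correlations of \cite{be96} vanish in the limit for point islands, and the upper critical dimension of the model is at most two. In one dimension the islands are not Poisson distributed; see \cite{bm96}, and \cite{gw} for a proof in the setting of that paper.

\section{Preliminaries}\label{sec:prelim}

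The proof rests on two observations, which we first state informally. Let $w(x)$ be the mean time a walk from $x$ needs to reach an island. Write $\av{\cdot}$ for the spatial average, and put $W=\av w$.

\begin{enumerate}
\item[(i)] The monomer density at $x$ is about $\alpha w(x)$, so islands appear there at rate about $\kappa\alpha^nw(x)^n$. A new island at $x$ lowers $\sum_yw(y)$ by at least about $\gamma w(x)^2$. Thus $\dot N\approx\kappa\alpha^n\av{w^n}$ and $-\dot W\gtrsim\gamma\kappa\alpha^n\av{w^{n+2}}$. Since $\av{w^{n+2}}\ge\av{w^n}W^2$, integration gives $1/W\gtrsim\gamma N$, with near equality only if $w$ is nearly constant.
\item[(ii)] For every arrangement of the islands $1/W\lesssim\gamma N$, with near equality only if the islands capture monomers at nearly equal rates.
\end{enumerate}

Both inequalities must therefore be nearly equalities, and this is the mean-field closure. Section~\ref{sec:fixed} proves the estimates behind (i) and (ii) for a fixed set of islands. Section~\ref{sec:apriori} gives rough bounds that justify the necessary cut-offs. The closure is carried out in Section~\ref{sec:closure}, and the main theorems are deduced in Section~\ref{sec:rate}.

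We write $\ell:=\log(1/\alpha)$ and always take $\alpha$ small. The constants $C,c>0$ depend only on $d,n,\delta$. A quantity is \emph{negligible} if it is $O(\alpha^M)$ for every $M$. For functions on $\Tor$ we put $\av f:=|\Tor|^{-1}\sum_xf(x)$ and $f*g(x):=\sum_yf(x-y)g(y)$. Under $\Pw_x$, $X$ is an auxiliary walk started at $x$ and independent of the model. Its generator is $\Delta$, and $H_A:=\inf\{s\ge0:X_s\in A\}$.

Kernel estimates are needed only for times $O(1/\alpha)$. For such times the kernels on $\Tor$ and on $\Z^d$ differ negligibly, and we use the symbols $p_s,g_1,g_n$ for both. By the local central limit theorem \cite[Chapter~2]{ll},
\begin{equation}\label{lclt}
p_s(x)\le p_s(0)\le C(1+s)^{-d/2},\qquad p_s(x)\ge cs^{-d/2}\quad(s\text{ large},\ |x|\le4\sqrt s),
\end{equation}
and $p_s(0)=1/(\pi s)+O(s^{-2})$ when $d=2$. In particular $c\le g_n(a)\le g_1(a)\le C\ell$ for $1\le a\le C/\alpha$. Also $g_2(a)=\frac12g_1(2a)$. Condition \eqref{H} is equivalent to $\alpha^{-\delta/(n+1)}\le T\le\alpha^{-n/(n+2)+\delta/(n+1)}$, and so it implies
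\begin{equation}\label{window}
\max\Bigl\{\frac1T,\quad\alpha T,\quad\frac Tt=\alpha^nT^{n+2},\quad\frac1{\alpha tT}=\alpha^{n-1}T^n\Bigr\}\le\alpha^{\delta/(n+1)}.
\end{equation}

We construct the model from a Poisson process of \emph{particles}. They are born at each site at rate $\alpha$, at all times in $\R$, and follow independent random walk paths for ever. The monomers are the particles born after time $0$. Each follows its path until it is absorbed, that is, until it founds or joins an island. Let $\cF_s$ be generated by the particles born up to time $s$, with their entire paths. Then $A_s$ is $\cF_s$-measurable, and particles born after $s$ are independent of $\cF_s$. The law of the system is invariant under translations of $\Tor$.

We use two standard facts. By reversibility, the particles at a site $x$ at a given time form a Poisson process, their ages have intensity $\alpha\,da$, and their paths read backwards are walks started at $x$. By Mecke's formula \cite[Theorem~4.4]{lp}, an expected sum over $k$-tuples of distinct particles is the integral against the $k$th power of the intensity, the remaining particles being an independent copy of the process.

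For $r\ge1$, an \emph{$r$-encounter} is a set $\xi$ of $n$ particles that at some time occupy one site while all have age at most $r$. Let $\sigma(\xi)$ be the first time at which they occupy one site, and $x(\xi)$ that site. The \emph{trace} $\tr\xi$ is the set of sites visited by the members from their births to $\sigma(\xi)$. The founders of an island are meeting for the first time, so they form an $r$-encounter if their ages are at most $r$. Conversely, $n$ unabsorbed monomers cannot share a site, and hence
\begin{equation}\label{hit}
\tr\xi\cap A_{\sigma(\xi)}\ne\emptyset\quad\text{for every encounter $\xi$ of particles born after time $0$.}
\end{equation}

For $h\ge r$, call $\xi$ \emph{$h$-disturbed} if there is another $r$-encounter $\xi'$ with $x(\xi')\in\tr\xi$ and $\sigma(\xi)-h\le\sigma(\xi')\le\sigma(\xi)$. If two encounters have a common member, the later one is disturbed. So undisturbed encounters are pairwise disjoint. If $f_1,\dots,f_k\ge0$ depend only on the members of an encounter, Mecke's formula gives
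\begin{equation}\label{disjoint}
\E\sum_{\xi_1,\dots,\xi_k\text{ pairwise disjoint}}f_1(\xi_1)\cdots f_k(\xi_k)=\prod_{i=1}^k\E\sum_\xi f_i(\xi).
\end{equation}

\begin{lemma}\label{lem:enc}
Let $1\le r\le1/\alpha$, $h\ge r$ and $\rho:=\alpha r$. Consider the $r$-encounters with $x(\xi)=x$ and $\sigma(\xi)\in I$, where $I$ is an interval of length $|I|\ge1$.
\begin{enumerate}
\item[(a)] For every $\phi:\Tor\to[0,\infty)$,
\[
\E\sum_\xi\max_{\tr\xi}\phi\le C\rho^n|I|\;\Ew_x\max_{s\le r+1}\phi(X_s).
\]
In particular, their expected number is at most $C\rho^n|I|$.
\item[(b)] The expected number of $h$-disturbed ones is at most $C\rho^n|I|\,(hr\rho^n+r\rho^{n-1}+\ell\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to take $I=(m-1,m]$. Apply Mecke's formula to the members of $\xi$, and condition on their paths up to $\sigma(\xi)$ and on all other particles. This determines the trace and whether $\xi$ is disturbed. With conditional probability at least $e^{-n}$ no member jumps in $(\sigma(\xi),m]$. At the cost of a factor $e^n$ we may therefore count only encounters whose members stay at $x$ until time $m$, when their ages are at most $r+1$. The expected number of $n$-sets of particles at $x$ with such ages is at most $C\rho^n$. Their paths, read backwards from time $m$, are initial pieces of $n$ independent walks started at $x$ and run for time $r+1$. This proves (a).

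For (b), fix these $n$ particles and count the encounters $\xi'$ that disturb $\xi$. The trace has at most $Cr$ sites on average. By (a), the mean number of $\xi'$ disjoint from $\xi$ is therefore at most $Chr\rho^n$.

Suppose that $\xi'$ has exactly $j$ members in $\xi$, where $1\le j<n$, and that $m-\sigma(\xi')\in[i,i+1)$, where $0\le i\le r+1$ is an integer. Then $j$ of the backward walks visit $z=x(\xi')$ during $[i,i+1]$. The other $n-j$ members are born in a given interval of length $r+1$ and visit $z$ in a given unit interval. The number of particles that do so is Poisson with mean at most $4\rho$. A walk from $x$ visits $z$ during $[i,i+1]$ with probability at most $e\,p_{i+1}(z-x)$. Hence the mean number of possible pairs $(i,z)$ is at most $Cr$ if $j=1$, and at most $C\sum_ip_{2i+2}(0)\le C\ell$ if $j\ge2$. These cases contribute $Cr\rho^{n-1}$ and $C\ell\rho^{n-j}\le C\ell\rho$.
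\end{proof}

\section{Random walks among a fixed set of islands}\label{sec:fixed}

In this section $A\subset\Tor$ is an arbitrary deterministic set, and $1\le b\le r\le1/\alpha$. Define
\[
u(x,s):=\Pw_x(H_A>s),\qquad w_A(x):=\int_0^ru(x,s)\,ds,\qquad
\mu_A(x):=\sum_y\Pw_y(H_A\le r,\ X_{H_A}=x).
\]
Thus $w_A$ is the mean lifetime, cut off at $r$, and $\alpha\mu_A(x)$ is the capture rate of the island at $x$. The function $\mu_A$ vanishes off $A$, and $\av{\mu_A}=1-\av{u(\cdot,r)}$. The first result is the precise form of observation (ii).

\begin{proposition}\label{prop:static}
$g_1(b)\av{\mu_A^2}\le\av{w_A}+b$.
\end{proposition}

\begin{proof}
Write $w=w_A$, $\mu=\mu_A$ and $\zeta=1-u(\cdot,r)\in[0,1]$. Off $A$ we have $\partial_su=\Delta u$, and so $\Delta w=-\zeta$. For $x\in A$, reversibility gives $\mu(x)=1+\frac1{2d}\sum_{z\sim x}w(z)=1+\Delta w(x)$. Thus $\Delta w=\mu-\zeta$ everywhere. With
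\[
G_a(x):=\int_0^ap_s(x)\,ds
\]
this yields $p_b*w-w=G_b*(\mu-\zeta)$. Multiply by $\mu$ and average. Since $\mu w=0$,
\[
\av{\mu\,(G_b*\mu)}=\av{\mu\,(G_b*\zeta)}+\av{(\zeta+\Delta w)\,(p_b*w)}\le b+\av w ,
\]
because $\av\mu\le1$ and the operator $\Delta e^{b\Delta}$ is non-positive. The left-hand side is at least its diagonal part, which is $g_1(b)\av{\mu^2}$.
\end{proof}

Next we estimate the effect of new islands. Put $Z(A):=\av{\int_0^{2r}u(\cdot,s)\,ds}$, so that
\begin{equation}\label{Zw}
\av{w_A}\le Z(A)\le\av{w_A}+r\av{u(\cdot,r)}.
\end{equation}

\begin{lemma}\label{lem:add}
Let $B\subset\Tor$ be a random set with $\Pb(x,y\in B)\le\varepsilon$ for all $x\ne y$. Then
\[
Z(A)-\E Z(A\cup B)\ge\frac{\E\av{\one_Bw_A^2}}{g_1(2r)}-C\varepsilon r^3 .
\]
\end{lemma}

\begin{proof}
We have $Z(A)-Z(A\cup B)=\av{\int_0^{2r}\Pw_\cdot(H_B\le a<H_A)\,da}$. If the walk visits $\nu$ sites of $B$ by time $a$, then $\one\{H_B\le a\}\ge\nu-\nu(\nu-1)$. The mean of $\nu(\nu-1)$, over the walk and $B$, is at most $C\varepsilon r^2$. It remains to show that
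\[
J(x):=\sum_y\int_0^{2r}\Pw_y(H_{\{x\}}\le a<H_A)\,da\ \ge\ \frac{w_A(x)^2}{g_1(2r)} .
\]
By reversibility and the Markov property,
\begin{equation}\label{loctime}
\sum_y\int_0^{2r}\!\!\int_0^a\Pw_y(X_s=x,\ H_A>a)\,ds\,da=\iint_{s+s'\le2r}u(x,s)u(x,s')\,ds\,ds'\ge w_A(x)^2 .
\end{equation}
On the other hand, for $0\le a'\le2r$,
\[
\int_0^{a'}\!\!\int_0^a\Pw_x(X_s=x,\ H_A>a)\,ds\,da\le\int_0^{a'}p_s(0)\int_0^{a'-s}u(x,s')\,ds'\,ds\le g_1(2r)\int_0^{a'}u(x,a)\,da .
\]
Use this with $a'=2r-H_{\{x\}}$ and the strong Markov property at $H_{\{x\}}$. It shows that the left-hand side of \eqref{loctime} is at most $g_1(2r)J(x)$.
\end{proof}

Finally we turn to nucleation. Let $\pi_A(x)$ be the expected number, per unit time, of $r$-encounters with $x(\xi)=x$ and $\tr\xi\cap A=\emptyset$. By Lemma~\ref{lem:enc}, $\pi_A\le C(\alpha r)^n$. Put $\chi_a(x):=\int_0^ap_s(x)^n\,ds$, a symmetric kernel of total mass $g_n(a)$.

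\begin{lemma}\label{lem:nuc}
Let $V:=(\alpha w_A)^n/n!$ and $\varepsilon:=g_n(r)/g_n(b)-1$. Then $\chi_r*\pi_A\ge V$, and
\begin{gather}
\av{|\chi_b*\pi_A-V|}\le2\varepsilon\av V+C(1+\varepsilon)\alpha^nbr^{n-1},\label{nuc}\\
\sum_z\chi_b(z)\av{|w_A(\cdot+z)-w_A|}\le g_1(b)\sqrt{2br}.\label{reg}
\end{gather}
\end{lemma}

\begin{proof}
Write $w=w_A$. By the strong Markov property, $\chi_a*\pi_A(y)$ is the expected number of $r$-encounters with $\tr\xi\cap A=\emptyset$ and $\sigma(\xi)\in[-a,0]$ whose members are all at $y$ at time $0$.

The particles at $y$ at time $0$ that have age at most $r$ and have not visited $A$ are Poisson in number, with mean $\alpha w(y)$. Any $n$ of them form such an encounter with $a=r$. Hence $\chi_r*\pi_A\ge V$.

If $a=b$, each member was either born in $[-b,0]$, or was born in $[-b-r,-b]$ and avoided $A$ until time $-b$. The number of such particles at $y$ at time $0$ is Poisson with mean $\alpha(b+p_b*w(y))$. Hence $\chi_b*\pi_A\le\alpha^n(b+p_b*w)^n/n!$. By Jensen's inequality and $w\le r$,
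\begin{equation}\label{piup}
g_n(b)\av{\pi_A}\le\av V+C\alpha^nbr^{n-1}.
\end{equation}
Both $\chi_b*\pi_A$ and $V$ are at most $\chi_r*\pi_A$. Therefore
\[
\av{|\chi_b*\pi_A-V|}\le\av{2\chi_r*\pi_A-\chi_b*\pi_A-V}=(1+2\varepsilon)g_n(b)\av{\pi_A}-\av V,
\]
and \eqref{nuc} follows from \eqref{piup}.

The Markov property gives $w\le s+p_s*w$. Hence
\[
\sum_zp_s(z)\av{(w(\cdot+z)-w)^2}=2\av{w\,(w-p_s*w)}\le2sr .
\]
Since $p_s(z)^n\le p_s(0)p_s(z)$, the Cauchy--Schwarz inequality gives \eqref{reg}.
\end{proof}

\section{A priori bounds on the monomer lifetime and the island density}\label{sec:apriori}

We return to the dynamics. Put $U(s,a):=\E\av{\Pw_\cdot(H_{A_s}>a)}$, which is non-increasing in both arguments. This section identifies the relevant scales up to powers of $\ell$.

\begin{theorem}\label{thm:apriori}
If $t$ satisfies \eqref{H}, then $U(t,\ell^9T(t))$ is negligible and $N(t)\le C\ell^{9n}/T(t)$.
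\end{theorem}

At this stage we know nothing about where the islands form, except for \eqref{hit}. The next lemma shows that any set which meets the traces of all encounters is hard to avoid.

\begin{lemma}\label{lem:trans}
Let $t$ satisfy \eqref{H} and put $R:=\ell^5T$. With probability at least $1-2^{-\ell^2}$ we have $\Pw_0(H_{A_t}\le R)\ge c\ell^{-2}$.
\end{lemma}

\begin{proof}
Take $r=h=T$ and $\rho=\alpha T$. Let $Q$ and $Q'$ be the balls about $0$ of radii $\sqrt R$ and $2\sqrt R$. Let $I\subset(2T,t]$ be an interval of length $t/(4\ell^2)$, so that $\rho^n|I|=\ell^3/(4R)$. Let $\cE$ be the set of $T$-encounters with $\sigma(\xi)\in I$ and $x(\xi)\in Q$. Let $\cD\subset\cE$ consist of those that are undisturbed and have $\tr\xi\subset Q'$.

We first show that $\cD$ is large. Lemma~\ref{lem:nuc} with $A=\emptyset$ gives $\pi_\emptyset\ge\rho^n/(n!\,g_n(T))$, and so
\[
M:=\E|\cE|\ge c\ell^{-1}\rho^n|I||Q|\ge c\ell^2R^{d/2-1}.
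\]
A walk travels distance $\sqrt R$ within time $T+1$ with negligible probability. By both parts of Lemma~\ref{lem:enc} and \eqref{window}, it follows that $\E|\cE\setminus\cD|=o(M)$. The encounters in $\cD$ are disjoint, so \eqref{disjoint} gives $\E|\cD|^2\le M^2+M$. By Chebyshev's inequality, $|\cD|\ge M/2$ with probability tending to $1$.

Next we show that the traces are spread out. For $z\in Q'$ put
\[
f_z(\xi):=\max_{x\in\tr\xi}G_R(x-z)\le g:=g_1(2R)\le C\ell .
\]
For $0\le s\le R$ the process $G_{2R-s}(X_s-z)$ is a supermartingale with values in $[0,g]$, and it dominates $G_R(X_s-z)$. By the maximal inequality, its supremum under $\Pw_x$ exceeds $v$ with probability at most $G_{2R}(x-z)/v$. Integrating over $R^{-d/2}\le v\le g$ gives
\[
\Ew_x\max_{s\le R}G_R(X_s-z)\le R^{-d/2}+C\ell\,G_{2R}(x-z).
\]
Summing over $x\in Q$ and using Lemma~\ref{lem:enc}(a), we obtain
\[
\E\sum_{\xi\in\cE}f_z(\xi)\le C\rho^n|I|\,\ell R\le C_1\ell^4 .
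\]
We now exploit disjointness as in the lemma of Erd\H os and Tetali \cite{et}. Use $e^v\le1+2v$ on $[0,1]$, expand the product over $\cD$, and apply \eqref{disjoint}:
\[
\E\exp\Bigl(\frac1g\sum_{\xi\in\cD}f_z(\xi)\Bigr)\le\E\prod_{\xi\in\cD}\Bigl(1+\frac{2f_z(\xi)}g\Bigr)\le\sum_{k\ge0}\frac1{k!}\Bigl(\frac{2C_1\ell^4}{g}\Bigr)^k=e^{2C_1\ell^4/g}.
\]
Hence $\sum_{\cD}f_z>(2C_1+1)\ell^4$ has probability at most $e^{-c\ell^3}$. Since $|Q'|\le\alpha^{-d}$, the event
\begin{equation}\label{goodI}
|\cD|\ge M/2\qquad\text{and}\qquad\max_{z\in Q'}\sum_{\xi\in\cD}f_z(\xi)\le(2C_1+1)\ell^4
\end{equation}
has probability at least $1/2$.

On this event, use \eqref{hit} to choose $z_\xi\in\tr\xi\cap A_t$ for each $\xi\in\cD$, and put $\nu=\sum_{\cD}\one_{\{z_\xi\}}$. By \eqref{lclt}, $G_R*\nu(0)\ge cR^{1-d/2}M\ge c\ell^2$. By the strong Markov property at the first visit to the support of $\nu$,
\[
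G_R*\nu(0)=\Ew_0\int_0^R\nu(X_s)\,ds\le\Pw_0(H_{A_t}\le R)\max_{z\in Q'}G_R*\nu(z)\le C\ell^4\,\Pw_0(H_{A_t}\le R).
\]
So \eqref{goodI} implies the desired bound. This event depends only on the particles born during $I$ or at most $2T$ earlier. By \eqref{window} we can choose $\lceil\ell^2\rceil$ intervals $I$ at mutual distances greater than $2T$, and the corresponding events are independent.
\end{proof}

Call a monomer \emph{$(s,a)$-late} if it is still unabsorbed at time $a+\max\{s,\text{its birth time}\}$.

\begin{lemma}\label{lem:late}
For $s'\ge s$, the expected number per site of $(s,a)$-late monomers born before time $s'$ is at most $C(1+\alpha s')U(s,a)^{1/2}$.
\end{lemma}

\begin{proof}
A monomer born after $s$ is late only if its path avoids $A_s$ until age $a$. These monomers contribute at most $\alpha s'U(s,a)$. Given the evolution up to time $s$, a monomer then at $x$ is late with probability at most $\Pw_x(H_{A_s}>a)$. The number of monomers at $x$ is dominated by a Poisson variable of mean $\alpha s$, and the Cauchy--Schwarz inequality completes the proof.
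\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
Start $X$ at a uniformly chosen site. Each $X_{jR}$ is then uniform and independent of $A_t$. By translation invariance and Lemma~\ref{lem:trans}, applied at the times $jR$ with $0\le j<\lfloor\ell^4\rfloor$,
\[
U(t,\ell^4R)\le(1-c\ell^{-2})^{\lfloor\ell^4\rfloor}+\ell^42^{-\ell^2},
\]
which is negligible.

For the second claim put $s_1=\alpha^{-n/(n+2)-\delta/(n+1)^2}$. Every $s\in[s_1,t]$ satisfies \eqref{H} with $\delta/(n+1)^2$ in place of $\delta$. Let $s_1\le s\le t/4$ and $a=\ell^9T(s)\le s$. An island born in $(2s,4s]$ either has an $(s,a)$-late founder or comes from an $a$-encounter. By the first claim and Lemmas~\ref{lem:late} and~\ref{lem:enc},
\[
N(4s)-N(2s)\le Cs(\alpha a)^n=C\ell^{9n}/T(s).
\]
Sum this over those $s=t/4,t/8,\dots$ that are at least $s_1$. The geometric series gives $C\ell^{9n}/T(t)$. The remaining islands are born before $4s_1$ and come from $4s_1$-encounters. Their expected density is at most $Cs_1(\alpha s_1)^n=C\alpha^{n/(n+2)-\delta/(n+1)}\le C/T(t)$.
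\end{proof}

\section{Mean-field closure for the lifetime and the island density}\label{sec:closure}

Fix $t$ satisfying \eqref{H}, and let $T,\gamma,\kappa,\bN$ be given by \eqref{coeff} and \eqref{scales}. Let $q\ge n+1$ be an integer, to be chosen shortly, and put
\[
\varsigma:=\frac{\delta}{2dq(n+1)},\qquad K:=\ell^{10n}\quad\text{if }d=2,\qquad K:=\alpha^{-\varsigma}\quad\text{if }d\ge3 .
\]
In both cases $\ell^{10n}\le K\le\alpha^{-\varsigma}$ and $\omega\ge1/K$. Set
\[
t_0:=K^{-2(n+1)}t,\qquad r:=K^3T,\qquad b:=K^{-q}T,\qquad\rho:=\alpha r ,
\]
and choose $h\in[K^qT,2K^qT]$ so that $k_*:=(t-t_0)/h$ is an integer. For $0\le k\le k_*$ put
\[
t_k:=t_0+kh,\qquad\theta_k:=(t_k/t)^{1/(n+1)} .
\]
By \eqref{window}, each of
\[
b/T,\qquad T/h,\qquad h/t,\qquad1/b,\qquad T^{-1/d},\qquad\alpha T,\qquad1/(\alpha tT)
\]
is $O(K^{-q})$. We call a quantity \emph{small} if it is $O(K^{C_0-q/2})$ with $C_0$ depending only on $n$. Finitely many such estimates occur below, and we fix $q$ so large that every small quantity is at most $K^{-5}$. In particular $1\le b\le r\le h\le t_0/2$ and $\rho\le1$. Also $\theta_0\le\omega$ and $\theta_{k+1}-\theta_k\le\omega$.

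Let $w_k,\mu_k,\pi_k$ be the functions of Section~\ref{sec:fixed} for the set $A_{t_k}$, and put
\[
N_k:=N(t_k),\quad W_k:=\E\av{w_k},\quad v_k:=\frac{w_k}{W_k},\quad m_k:=\E\av{v_k^n}\ge1,\quad\lambda_k:=h\kappa\alpha^nW_k^n .
\]
The number $m_k-1$ measures how far the lifetime is from being constant. The number $\lambda_k$ is the density of islands that mean-field theory expects to be born in $(t_k,t_{k+1}]$. The aim of this section is the following result.

\begin{theorem}\label{thm:closure}
Uniformly in $0\le k\le k_*$, each of
\begin{equation}\label{cl1}
N_k,\qquad\frac1{\gamma W_k},\qquad\sum_{j<k}\lambda_j
\end{equation}
equals $\bN(\theta_k+O(\omega))$. Moreover,
\begin{gather}
\sum_{j<k_*}\lambda_j(m_j-1)\le C\omega\bN,\label{cl2}\\
\E\av{\one_{A_{t_k}}\,|\bN\theta_k\mu_k-1|}\le C\sqrt\omega\,\bN.\label{cl3}
\end{gather}
\end{theorem}

We begin with some consequences of the previous sections. By \eqref{lclt},
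\begin{equation}\label{gflat}
g_1(b),\ g_1(2r)=\frac{1+O(\omega)}{\gamma},\qquad g_n(b),\ g_n(r)=\frac{1+O(\omega)}{n!\,\kappa}.
\end{equation}
Indeed, $g_1$ for $d=2$, and $g_n$ for $d=n=2$, are of order $\ell$ on $[b,2r]$ and vary there by $O(\log\ell)$. In the remaining cases the variation is $O(b^{-1/2})$. We also have $c/\ell\le\gamma,\kappa\le C$ and $c\le\bN T\le C\ell$.

All times in $[t_0/2,t]$ satisfy \eqref{H} with $\delta/2$ in place of $\delta$, and $T(t_0)=K^2T$. Theorem~\ref{thm:apriori} therefore gives
\begin{equation}\label{start}
U(t_0/2,r)\ \text{is negligible},\qquad N_0\le\omega\bN,\qquad N_k\le C\ell^{9n}/T .
\end{equation}
In particular $1-\E\av{\mu_k}$ is negligible. Since $\mu_k$ vanishes off $A_{t_k}$, we have $(\E\av{\mu_k})^2\le N_k\,\E\av{\mu_k^2}$. Proposition~\ref{prop:static} now gives $W_k+b\ge cT\ell^{-9n}$, so that $T/K\le W_k\le K^3T$. Thus $b/W_k$ is small, and the same proposition yields
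\begin{equation}\label{static}
\frac{1-\omega}{N_k}\le\E\av{\mu_k^2}\le(1+C\omega)\gamma W_k .
\end{equation}
It also follows that $\lambda_k$ and $h\rho^n$ lie within a factor $K^{C_0}$ of $h/(tT)$. In particular $\lambda_k/\bN$ is small.

Call an island born in $(t_0,t]$ \emph{irregular} if one of its founders is $(t_0/2,r)$-late. Every other island born in this interval comes from an $r$-encounter. By Lemma~\ref{lem:late}, irregular islands have negligible expected density. The number of particles born in $[0,t]$ that visit a given site by age $r$ is Poisson with mean at most $\alpha t(r+1)$. By translation invariance and the Cauchy--Schwarz inequality,
\begin{equation}\label{irr}
\parbox{0.78\textwidth}{the expected number per site of particles born in $[0,t]$ that visit the site of an irregular island by age $r$ is negligible.}
\end{equation}

The next lemma identifies the islands born in one time step. Let $\hat\chi:=\chi_b/g_n(b)$, a symmetric probability kernel.

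\begin{lemma}\label{lem:block}
For $k<k_*$ there is an $\cF_{t_{k+1}}$-measurable set $B_k\subset A_{t_{k+1}}\setminus A_{t_k}$, with translation invariant joint law with the model, such that $\beta_k(x):=\Pb(x\in B_k\mid\cF_{t_k})$ satisfies
\begin{gather}
\beta_k\le Ch\rho^n,\qquad\Pb(x,y\in B_k\mid\cF_{t_k})\le C(h\rho^n)^2\quad(x\ne y),\label{B1}\\
0\le N_{k+1}-N_k-\E\av{\one_{B_k}}\le\omega\lambda_k,\label{B2}\\
\E\av{|\hat\chi*\beta_k-\lambda_kv_k^n|}\le C\omega\lambda_km_k.\label{B3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\cE_k$ be the set of $r$-encounters with $\sigma(\xi)\in(t_k+r,t_{k+1}]$ and $\tr\xi\cap A_{t_k}=\emptyset$. Their members are born after $t_k$. Given $\cF_{t_k}$, the expected number of them at $x$ is therefore $(h-r)\pi_k(x)$. Let $B_k$ be the set of islands founded by encounters in $\cE_k$. Then $\beta_k\le h\pi_k$. Different islands have disjoint sets of founders, so \eqref{B1} follows from \eqref{disjoint} and Lemma~\ref{lem:enc}(a).

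An island born in $(t_k+r,t_{k+1}]$ that is not irregular belongs to $B_k$: its founders were born after $t_k$ and were not absorbed by $A_{t_k}$. The islands born in $(t_k,t_k+r]$ have expected density at most $Cr\rho^n$, up to a negligible term. As $r\rho^n/\lambda_k$ is small, \eqref{B2} follows.

Conversely, let $\xi\in\cE_k$. By \eqref{hit}, its trace contains an island born in $(t_k,\sigma(\xi)]$. If $\xi$ is not $h$-disturbed and its trace contains no irregular island, this island must have been founded by $\xi$ itself. Undisturbed encounters are disjoint, so by \eqref{irr} those whose trace contains an irregular island have negligible expected density. Lemma~\ref{lem:enc}(b) now gives, up to a negligible term,
\[
\E\av{h\pi_k-\beta_k}\le Cr\rho^n+Ch\rho^n\bigl(hr\rho^n+r\rho^{n-1}+\ell\rho\bigr).
\]
After division by $\lambda_k$, the right-hand side is at most $K^{C_0}\bigl(T/h+h/t+1/(\alpha tT)+\alpha T\bigr)$, which is small. Finally, \eqref{nuc} and \eqref{gflat} give
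\[
\E\av{|h\,\hat\chi*\pi_k-\lambda_kv_k^n|}\le C\omega\lambda_km_k+Ch\alpha^nbr^{n-1},
\]
and the last term divided by $\lambda_k$ is small. This proves \eqref{B3}.
\end{proof}

We can now give the precise form of observation (i).

\begin{lemma}\label{lem:step}
For $k<k_*$,
\begin{gather}
N_{k+1}-N_k=(1+O(\omega))\lambda_km_k,\label{stepN}\\
\frac1{\gamma W_{k+1}}-\frac1{\gamma W_k}\ge(1-C\omega)\lambda_km_k+c\,\lambda_k(m_k-1).\label{stepW}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{stepN} follows from \eqref{B2} and \eqref{B3}. To prove \eqref{stepW}, put $\phi:=\min\{v_k,2\}^2$. By \eqref{B1} and \eqref{reg},
\[
|\av{(\hat\chi*\beta_k-\beta_k)\phi}|=|\av{\beta_k(\hat\chi*\phi-\phi)}|\le Ch\rho^n\,\frac{\ell\sqrt{br}}{W_k}\le\omega\lambda_k .
\]
Since $\phi\le4$ and $\phi\le v_k^2$, estimate \eqref{B3} yields
\[
\E\av{\one_{B_k}v_k^2}\ge\E\av{\beta_k\phi}\ge\lambda_k\bigl(\E\av{v_k^n\phi}-C\omega m_k\bigr).
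\]
By \eqref{Zw} and \eqref{start}, $W_k-W_{k+1}\ge\E Z(A_{t_k})-\E Z(A_{t_k}\cup B_k)$ up to a negligible term. Apply Lemma~\ref{lem:add} conditionally on $\cF_{t_k}$. Its error $C(h\rho^n)^2r^3$, divided by $\gamma\lambda_kW_k^2$, is at most $K^{C_0}h/t$, which is small. Using \eqref{gflat} and $W_{k+1}\le W_k$, we get
\begin{equation}\label{preW}
\frac1{\gamma W_{k+1}}-\frac1{\gamma W_k}\ge\frac{W_k-W_{k+1}}{\gamma W_k^2}\ge\lambda_k\bigl(\E\av{v_k^n\phi}-C\omega m_k\bigr).
\end{equation}

Let $\Psi(v):=v^n-1-n(v-1)$. We claim that
\begin{equation}\label{elem}
v^n\min\{v,2\}^2-v^n-2(v-1)\ge c\,\Psi(v)\qquad(v\ge0).
\end{equation}
For $v\le2$ the left-hand side equals $(v-1)(v^{n+1}+v^n-2)\ge2(v-1)^2$, while $\Psi(v)\le C(v-1)^2$. For $v\ge2$ it equals $3v^n-2(v-1)\ge v^n\ge\Psi(v)$. This proves \eqref{elem}. As $\E\av{v_k}=1$, we have $\E\av{\Psi(v_k)}=m_k-1$. So \eqref{elem} gives $\E\av{v_k^n\phi}\ge m_k+c(m_k-1)$, and \eqref{stepW} follows from \eqref{preW}.
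\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Put
\[
y_k:=\frac1{\gamma W_k},\qquad\Lambda_k:=\sum_{j<k}\lambda_j,\qquad e_k:=\sum_{j<k}\lambda_j(m_j-1)\ge0 .
\]
Summing \eqref{stepN} gives $N_k=N_0+(1+O(\omega))(\Lambda_k+e_k)$. Summing \eqref{stepW} gives a lower bound for $y_k$, and \eqref{static} gives the upper bound $y_k\le(1+C\omega)N_k$. With \eqref{start},
\[
(1-C\omega)(\Lambda_k+e_k)+c\,e_k\le y_k\le(1+C\omega)(\Lambda_k+e_k)+C\omega\bN .
\]
The leading terms on the two sides agree. Hence
\begin{equation}\label{squeeze}
e_k+|y_k-\Lambda_k|+|N_k-\Lambda_k|\le C\omega(\Lambda_k+\bN).
\end{equation}

It remains to solve a closed recursion. By \eqref{scales},
\[
(n+1)y_k^n(\Lambda_{k+1}-\Lambda_k)=\bN^{n+1}h/t .
\]
Since $\lambda_k\le\omega\bN$, estimate \eqref{squeeze} provides $C_2$ such that the numbers $\Lambda_k^\pm:=(1\pm C_2\omega)\Lambda_k\pm C_2\omega\bN$ satisfy $\Lambda_{k+1}^-\le y_k\le\Lambda_k^+$. Writing $(\cdot)_+$ for the positive part, the mean value theorem gives
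\[
(\Lambda_{k+1}^-)_+^{n+1}-(\Lambda_k^-)_+^{n+1}\le\bN^{n+1}h/t\le(\Lambda_{k+1}^+)^{n+1}-(\Lambda_k^+)^{n+1}.
\]
Summing, we get $\Lambda_k^-\le\bN\,((t_k-t_0)/t)^{1/(n+1)}\le\Lambda_k^+$. The middle term lies between $\bN(\theta_k-\theta_0)$ and $\bN\theta_k$. Thus $\Lambda_k=\bN(\theta_k+O(\omega))$, and \eqref{squeeze} gives \eqref{cl1} and \eqref{cl2}.

To prove \eqref{cl3}, take a large constant $C_3$. If $\theta_k\le C_3\omega$, its left-hand side is at most $\bN\theta_k+N_k\le C\omega\bN$. Otherwise \eqref{static} and \eqref{cl1} give $\bN^2\theta_k^2\,\E\av{\mu_k^2}\le\bN(\theta_k+C\omega)$, and therefore
\[
\E\av{\one_{A_{t_k}}(\bN\theta_k\mu_k-1)^2}=\bN^2\theta_k^2\,\E\av{\mu_k^2}-2\bN\theta_k\,\E\av{\mu_k}+N_k\le C\omega\bN .
\]
The Cauchy--Schwarz inequality and $N_k\le C\bN$ finish the proof.
\end{proof}

\section{Rate of convergence to the scaling profile and the Poisson limit}\label{sec:rate}

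In this section we prove Theorems~\ref{thm:main} and~\ref{thm:poisson}. We first record what they say about the quantities usually measured in simulations.

\begin{corollary}\label{cor}
Let $d,n\ge2$ and $\alpha=F/D\to0$, with $L\ge1/\alpha$.
\begin{enumerate}
\item[(i)] At fixed coverage, $N(t)$ is asymptotic to a positive constant times $\alpha^{(n-1)/(n+1)}\ell^{\,p}$. Here $p=0$ if $d\ge3$, $p=1/3$ if $d=n=2$, and $p=n/(n+1)$ if $d=2$ and $n\ge3$. For $d=n=2$ the constant is given by \eqref{third}.
\item[(ii)] Let $t$ satisfy \eqref{H}, and let $\mathcal V(x)$ be the volume of the Voronoi cell of $x\in A_t$ in $(\R/L\Z)^d$. For every bounded continuous $\varphi$,
\[
\frac1{N(t)}\,\E\av{\one_{A_t}\,\varphi(\bN\mathcal V,S_t/\tau)}\longrightarrow\E\varphi(\mathcal V_*,\eta_*),
\]
where $\mathcal V_*$ is the volume of the typical cell of a unit intensity Poisson--Voronoi tessellation, and $\eta_*$ is independent of $\mathcal V_*$ with density $\Phi_1/n$.
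\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from \eqref{main1} and the asymptotics of $g_1$ and $g_n$. For $d=n=2$, both $\gamma$ and $\kappa$ are asymptotic to $3\pi/\ell$.

For (ii), sum $\varphi$ over the points of $\Xi$ with position in $[0,1)^d$. This sum is a functional of the marked configuration that is almost surely continuous at the Poisson limit. It is bounded by a constant times the number of these points. That number converges in law by Theorem~\ref{thm:poisson} and in mean by \eqref{main1}, so it is uniformly integrable. Hence the expected sums converge, and translation invariance gives the claim.
\end{proof}

\begin{remark}
The limiting law of the cell volumes does not depend on $n$, so a dependence on $n$ such as the one proposed in \cite{pe} cannot persist in the limit for this model. There is no conflict with simulations at finite $D/F$. In the plane the area a monomer explores during its life is of order $1/(\gamma\bN)$, and so contains of the order of $1/\gamma$ islands. For $n=2$ and fixed coverage, $1/\gamma\sim\ell/(3\pi)$, and $\ell/(3\pi)$ is less than $3$ even for $D/F=10^{12}$. This suggests that convergence in the plane really is logarithmically slow, but we do not prove that the rate in \eqref{main2} is optimal. Our results concern point islands, and make no claim about islands whose extent grows with their size.
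\end{remark}

We keep the notation of Section~\ref{sec:closure}. One more estimate is needed, which says that a monomer rarely meets a recently formed island.

\begin{lemma}\label{lem:recent}
Let $t_0\le s<s'\le t$ and $r\le s'-s\le h$. The expected number per site of particles born in $[s,s']$ that visit $A_{\min\{s'+r,t\}}\setminus A_s$ by age $r$ is at most $K^{-5}\alpha(s'-s)$.
\end{lemma}

\begin{proof}
By \eqref{irr} we may disregard irregular islands. So the island visited comes from an $r$-encounter in a time interval of length at most $2(s'-s)$. The particles that belong to such an encounter have expected density at most $C(s'-s)\rho^n$. By Mecke's formula and Lemma~\ref{lem:enc}(a), those that visit the site of such an encounter of other particles have expected density at most $C\alpha(s'-s)\,hr\rho^n$. The sum divided by $\alpha(s'-s)$ is at most $C(r\rho^{n-1}+hr\rho^n)$, which is small.
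\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The estimate of $N(t)$ is the case $k=k_*$ of \eqref{cl1}. Apart from $(t_0/2,r)$-late ones, the monomers present at time $t$ were born in $[t-r,t]$ and have avoided $A_{t-r}$. The particles with these two properties have expected density $\alpha\,\E\av{w_{A_{t-r}}}$. This lies between $\alpha W_{k_*}$ and $\alpha W_{k_*-1}$, and so equals $(1+O(\omega))\alpha/(\gamma\bN)$. Such a particle is unabsorbed at time $t$ unless it has visited $A_t\setminus A_{t-r}$. By Lemma~\ref{lem:recent} these exceptions have expected density at most $K^{-5}\alpha r\le\omega\alpha W_{k_*}$. This proves \eqref{main1}.

We turn to the sizes. For $k<k_*$, let $V_k(x)$ be the number of particles born in $(t_k,t_{k+1}]$ that hit $A_{t_k}$ by age $r$ and do so first at $x$. Given $\cF_{t_k}$, it is Poisson with mean $\alpha h\mu_k(x)$.

Suppose such a particle is born before $t-r$ and does not visit $A_{\min\{t_{k+1}+r,t\}}\setminus A_{t_k}$ by age $r$. Then it is absorbed at $x$ by time $t$, and contributes one unit to both $S_t(x)$ and $V_k(x)$. Every other monomer born by time $t$ contributes at most $2$ to $\sum_x|S_t(x)-\sum_kV_k(x)|$. By Lemma~\ref{lem:recent},
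\[
\E\av{\Bigl|S_t-\sum_kV_k\Bigr|}\le2\alpha\bigl(t_0+r+t\,U(t_0,r)+K^{-5}t\bigr)\le C\omega\alpha t .
\]
The variables $V_k(x)-\alpha h\mu_k(x)$ are martingale differences. Their sum over $k$ has second moment at most $\alpha t$ and vanishes if $x\notin A_t$. Its mean absolute value is therefore at most $\sqrt{N(t)\alpha t}\le\omega\alpha t$, since $N(t)/(\alpha t)$ is small. Next, \eqref{cl3} allows us to replace $\mu_k$ by $\one_{A_{t_k}}/(\bN\theta_k)$. As $\sum_kh/\theta_k\le\int_0^t(s/t)^{-1/(n+1)}ds\le2t$, we obtain
\begin{equation}\label{size1}
\E\av{\Bigl|S_t-\frac{\alpha}{\bN}\sum_{k<k_*}\frac{h}{\theta_k}\one_{A_{t_k}}\Bigr|}\le C\sqrt\omega\,\alpha t .
\end{equation}

For $x\in A_t$, write the birth time of the island at $x$ as $t\,\vartheta(x)^{n+1}$. The sum in \eqref{size1} is a Riemann sum of a monotone function. Up to an error $C(t\theta_0^n+h/\theta_0)\le C\omega t$ it equals
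\[
\int_{t\vartheta^{n+1}}^t(s/t)^{-1/(n+1)}\,ds=\frac{n+1}n\,t\,(1-\vartheta^n).
\]
Dividing \eqref{size1} by $\tau$, we find that the size of an island is essentially determined by its birth time:
\begin{equation}\label{size2}
\E\av{\one_{A_t}\,\bigl|S_t/\tau-(1-\vartheta^n)\bigr|}\le C\sqrt\omega\,\bN .
\end{equation}

It remains to find the distribution of the birth times. Let $\mathcal N(\theta):=\bN^{-1}\av{\one_{A_t}\one\{\vartheta\le\theta\}}$. By \eqref{cl3}, $\E|\mathcal N(\theta_k)-\theta_k\av{\mu_k}|\le C\sqrt\omega$. Moreover $1-\av{\mu_k}$ is non-negative with negligible mean. Since $\mathcal N$ is monotone and the points $\theta_k$ divide $[0,1]$ into intervals of length at most $\omega$,
\begin{equation}\label{birth}
\sup_{0\le\theta\le1}\E|\mathcal N(\theta)-\theta|\le C\sqrt\omega .
\end{equation}
For $f$ as in the theorem, integration by parts gives
\[
\Bigl|\int_0^1f(1-\theta^n)\,d\mathcal N(\theta)-\int_0^1f(1-\theta^n)\,d\theta\Bigr|\le|\mathcal N(1)-1|+n\int_0^1|\mathcal N(\theta)-\theta|\,d\theta .
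\]
The substitution $\eta=1-\theta^n$ turns the second integral on the left into $\frac1n\int_0^1f\Phi_1\,d\eta$. The first differs from $\bN^{-1}\sum_{j\ge n}c_j(t)f(j/\tau)$ by at most $\bN^{-1}\av{\one_{A_t}|S_t/\tau-1+\vartheta^n|}$. Neither bound depends on $f$, so \eqref{size2} and \eqref{birth} prove \eqref{main2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Note that $\bN\to0$ and $L\bN^{1/d}\to\infty$. Let $f(y,\eta)\ge0$ be bounded and Lipschitz, and zero for large $|y|$. Let $\Xi(f)$ be its sum over $\Xi$. It suffices to prove the convergence of Laplace functionals,
\begin{equation}\label{laplace}
\E e^{-\Xi(f)}\longrightarrow\exp\Bigl(-\int_0^1\!\!\int_{\R^d}\bigl(1-e^{-f(y,1-\theta^n)}\bigr)\,dy\,d\theta\Bigr).
\end{equation}
Constants may now depend on $f$. Only the sites in a box $Q$ with $|Q|\le C/\bN$ contribute. Put
\[
f_k(x):=f(\bN^{1/d}x,1-\theta_k^n),\qquad\psi_k:=1-e^{-f_k},\qquad Y_k:=\sum_{x\in B_k}f_k(x),\qquad a_k:=\lambda_k\sum_x\psi_k(x).
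\]
By \eqref{start}, \eqref{B2} and \eqref{cl1}, the islands outside $\bigcup_kB_k$ have expected density at most $C\omega\bN$. For $x\in B_k$ we have $\theta_k\le\vartheta(x)\le\theta_{k+1}$. So \eqref{size2} and translation invariance give $\E|\Xi(f)-\sum_kY_k|\to0$.

The numbers $a_k$ are deterministic, and $\max_ka_k\to0$. By \eqref{cl1}, the measure with mass $\lambda_k/\bN$ at each $\theta_k$ converges weakly to Lebesgue measure on $[0,1]$. Hence $\sum_ka_k$ converges to the integral in \eqref{laplace}. Since $Y_k$ is $\cF_{t_{k+1}}$-measurable, a telescoping sum gives
\[
\bigl|\E e^{-\sum_kY_k}-e^{-\sum_ka_k}\bigr|\le\sum_k\E\bigl|\E(e^{-Y_k}\mid\cF_{t_k})-e^{-a_k}\bigr| .
\]
It is therefore enough to show that $1-\E(e^{-Y_k}\mid\cF_{t_k})$ equals $a_k$ up to errors whose expected absolute values have sum tending to $0$.

By Bonferroni's inequalities and \eqref{B1}, this quantity equals $\sum_x\beta_k(x)\psi_k(x)$ up to $C(|Q|h\rho^n)^2$. The sum of these errors is at most $K^{C_0}h/t$, which is small.

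Next replace $\beta_k$ by $\hat\chi*\beta_k$. Since $\sum_x|\psi_k(x+z)-\psi_k(x)|\le C|Q|\bN^{1/d}|z|$, the total error is at most
\[
Ct\rho^n|Q|\,\bN^{1/d}\sum_z\hat\chi(z)|z|\le K^{C_0}\,T^{-1/d}\int_0^bp_s(0)\sqrt s\,ds .
\]
The integral is $O(\sqrt b)$ if $d=2$ and $O(\ell)$ if $d\ge3$, so this error is small too.

By \eqref{B3}, \eqref{cl1} and \eqref{cl2}, replacing $\hat\chi*\beta_k$ by $\lambda_kv_k^n$ costs at most $C|Q|\,\omega\sum_k\lambda_km_k\le C\omega$ in expectation. Finally, $\Psi(v)\ge(v-1)^2$ and $|v^n-1|\le\Psi(v)+n|v-1|$ for $v\ge0$. Thus
\[
\E\av{|v_k^n-1|}\le m_k-1+n\sqrt{m_k-1}.
\]
By \eqref{cl1}, \eqref{cl2} and the Cauchy--Schwarz inequality, replacing $v_k^n$ by $1$ costs at most $C\sqrt\omega$ in total. What remains is $a_k$, and \eqref{laplace} is proved.
\end{proof}

\end{document}
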